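\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\law}{\operatorname{law}}
\title{A necessary and sufficient condition in the central limit theorem for time-changed L\'evy processes sampled at hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A time-changed L\'evy process is observed each time it has moved by $\e$ since the last observation. When the L\'evy process $X$ behaves in small time like a stable process $X^*$, Rosenbaum and Tankov gave sufficient conditions for a central limit theorem for functionals of the observed increments. We prove that this theorem holds for all bounded continuous test functions if and only if the total variation distance between $X_t$ and $X^*_t$ is $o(\sqrt t)$ as $t\to0$. It then holds stably in law, for bounded Borel functions, and whatever the dependence between $X$ and the time change. The proof rests on an inequality which compares the exit laws of two L\'evy processes through their marginal laws, and on a converse to it. We also expand the bias caused by a drift, whose rate had been left open. For the CGMY process with drift and index $\alpha\in(1,2)$, the estimators of the time change and of $\alpha$ have a centered limit exactly when $\alpha>4/3$.
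\end{abstract}

\section{Introduction}

\noindent High frequency observations of a price are often triggered by the moves of the price itself. Limit theorems for realized volatility under such endogenous sampling are available for continuous processes \cite{fukasawa,fr} and for some processes with finitely many jumps \cite{vz}. For processes with infinite jump activity, the basic results are due to Rosenbaum and Tankov \cite{rt}.\\

\noindent Their model is $Y_t=X_{S_t}$, with $X$ a real L\'evy process and $S$ a continuous nondecreasing process starting from zero. The observation times are $T^\e_0=0$ and $T^\e_{i+1}=\inf\{t>T^\e_i:|Y_t-Y_{T^\e_i}|\geq\e\}$, and the statistics of interest are
$$V^\e(f)_t=\sum_{i\geq1,\ T^\e_i\leq t}f\big(\e^{-1}(Y_{T^\e_i}-Y_{T^\e_{i-1}})\big).$$
For a large class of processes such that $\e^{-1}X_{\e^\alpha t}$ converges to a strictly $\alpha$-stable process $X^*$, they show that $\e^\alpha V^\e(f)$ tends to $m(f)S$, where $m(f)$ depends only on $X^*$ and $f$.\\

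\noindent Their central limit theorem \cite[Theorem 2]{rt}, with rate $\e^{\alpha/2}$, requires $S$ to be independent of $X$. For $\alpha=2$, it also requires jumps of finite variation and a Lipschitz function $f$ with $f(1)=f(-1)$. For $\alpha<2$, it requires a two-sided L\'evy density which is a H\"older perturbation of the stable one and, if $\alpha>1$, one particular value of the drift. The rate of convergence for the other values of the drift is left open in \cite[Remark 5]{rt}. We are not aware of a later improvement of this theorem.\\

\noindent In this paper we find its exact range of validity. It holds for every bounded continuous $f$ if and only if
$$\|\law(X_t)-\law(X^*_t)\|=o(\sqrt t),\qquad t\to0,$$
in total variation, and no assumption on the dependence between $S$ and $X$ is needed. For $\alpha=2$ and the smaller class of functions used in \cite{rt}, the exact condition is $\e\,\nu(\{|x|>\e\})\to0$, where $\nu$ is the L\'evy measure. More generally, the bias of $\e^\alpha V^\e(f)$ is $O(\e^\theta)$ for all $f$ if and only if the above distance is $O(t^{\theta/\alpha})$. We also obtain a central limit theorem for an arbitrary drift, with an explicit centering.\\

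\noindent The rates in \cite{rt} come from It\^o's formula, which needs regularity at the barriers, or from a change of measure, which needs equivalent laws. We use instead an identity between the exit laws of two L\'evy processes, which needs neither. It relies on the Frullani integral, a classical tool of fluctuation theory \cite[Chapter VI]{bertoin}, and on a balayage argument. Green functions of perturbed stable and unimodal processes are compared, up to multiplicative constants, in \cite{bj,gjz,gr}, and our expansion in the drift is a perturbation series of the kind used in \cite{bj}. Convergence of exit times and positions, without rates, is studied in great generality in \cite{krs}. The condition $o(\sqrt t)$ appears in Masuda \cite{masuda} as one of the sufficient conditions for quasi-likelihood estimation on a regular grid.\\

\noindent Section \ref{conv} relates the total variation distance to the characteristics of $X$. Section \ref{exit} deals with exit times and overshoots. The central limit theorems are stated in Section \ref{secclt} and applied to estimation in Section \ref{appl}. All proofs are in Section \ref{proofs}.

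\section{Convergence in total variation of the rescaled process}\label{conv}

\paragraph{Preliminaries and notation}
The processes $X$ and $S$ are defined on $(\Omega,\mathcal F,P)$. We write $E[e^{iuX_t}]=e^{t\psi(u)}$, and $(A,\nu,\gamma)$ for the triplet of $X$ relative to $h(x)=-1\vee x\wedge1$. We put $N(s)=\nu(\{|x|>s\})$. The process $X^\e_t=\e^{-1}X_{\e^\alpha t}$ has exponent $\psi^\e(u)=\e^\alpha\psi(u/\e)$, L\'evy measure $\nu^\e=\e^\alpha\nu(\e\,\cdot)$, and third characteristic
$$\gamma^\e=\e^{\alpha-1}\Big(\gamma+\int(\e h(x/\e)-h(x))\nu(dx)\Big).$$
For a finite signed measure $\rho$, we let $\rho(f)=\langle\rho,f\rangle=\int fd\rho$, $\hat\rho(u)=\int e^{iux}\rho(dx)$ and $\|\rho\|=|\rho|(\R)$. Densities are identified with measures, so that $\|\cdot\|$ is also the $L^1$ norm. For a function $\phi\geq0$ we set $\bar\phi(t)=\sup_{0<s\leq t}\phi(s)$. The letter $c$ denotes positive constants which do not depend on $\e$.

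\paragraph{Assumptions}
The following is assumed throughout.
\begin{itemize}
\item[(S)] As $\e\to0$, $X^\e$ converges in law to a strictly $\alpha$-stable process $X^*$, $0<\alpha\leq2$, which is not deterministic.
\end{itemize}
Objects attached to $X^*$ carry a star. Assumption (S) covers Conditions 1, 3, 4 and 5 of \cite{rt}. We do not treat their Condition 2, under which $X^*$ is a pure drift and the Gaussian limit degenerates. Note that $\alpha=2$ if and only if $A>0$, and that $A^*=A$ in all cases. Define
$$D(t)=\|\law(X_t)-\law(X^*_t)\|,\qquad
\Delta(\e)=|\gamma^\e-\gamma^*|+\int(1\wedge x^2)|\nu^\e-\nu^*|(dx).$$
We shall consider two further conditions, in which $t\to0$ and $b\in\R$.
\begin{itemize}
\item[(TV)] $D(t)=o(\sqrt t)$.
\item[(TV$_b$)] $\|\law(X_t-bt)-\law(X^*_t)\|=o(\sqrt t)$.
\end{itemize}

\paragraph{Criteria on the triplet}
The next result makes these conditions easy to check. Related bounds on marginal laws can be found in \cite{clement,mr,masuda}.

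\begin{proposition}\label{triplet}${}$
\begin{enumerate}
\item We have $D(t)\to0$ as $t\to0$ and, for small $\e$,
$$c^{-1}\sup_{|u|\leq1}|\psi^\e(u)-\psi^*(u)|\leq D(\e^\alpha)\leq c\,\bar\Delta(\e).$$
\item If $\nu-\nu^*$ has constant sign in a neighborhood of zero, then \emph{(TV)} is equivalent to $\Delta(\e)=o(\e^{\alpha/2})$. In particular, for $\alpha=2$, it is equivalent to $\e N(\e)\to0$ together with $\gamma^\e/\e\to0$.
\item If $\int_{|x|\leq1}|x|^{\alpha/2}|\nu-\nu^*|(dx)<\infty$, then \emph{(TV$_b$)} holds with
\begin{equation}\label{defb}
b=\gamma-\gamma^*-\int h\,d(\nu-\nu^*).
\end{equation}
For $\alpha\leq1$ one necessarily has $b=0$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{compare}
For $\alpha<2$, it is assumed in \cite{rt} that $\nu$ has density $g(x)|x|^{-1-\alpha}$, where $g(x)=c_\pm+O(|x|^\theta)$ as $x\to0\pm$, with $\theta>\alpha/2$ and $c_+c_->0$. This implies the hypothesis of Part 3, and the drift constraint of \cite{rt} reads $b=0$. Hence (TV) holds in that setting. By Part 2, it fails if $g(x)=c_\pm+|x|^{\theta}$ near zero with $0<\theta\leq\alpha/2$.
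\end{remark}

\section{Sharp rates for the first exit time and the overshoot}\label{exit}

\paragraph{Comparison of two L\'evy processes}
Let $Z$ be a L\'evy process which is neither zero nor compound Poisson. For $Z$ started at zero, we set
$$\tau=\inf\{t:|Z_t|\geq1\},\qquad\mu=\law(Z_\tau),\qquad G(f)=E\int_0^\tau f(Z_t)dt.$$
For a general starting point $x$, we use $\zeta=\inf\{t\geq0:|Z_t|>1\}$ and the kernels
$$Hf(x)=E^x[f(Z_\zeta)],\qquad\G f(x)=E^x\int_0^\zeta f(Z_t)dt.$$
They act on measures by $(\rho H)(f)=\rho(Hf)$ and $(\rho\G)(f)=\rho(\G f)$. The constant $\ell=\sup_xE^x[\zeta]$ is finite. Primes refer to a second process $Z'$.

\begin{proposition}\label{comp}
Let $Z$ and $Z'$ be L\'evy processes, neither zero nor compound Poisson, with exponents $\psi_Z$ and $\psi_{Z'}$. Suppose that
$$J=\int_0^\infty e^{-t}\,\|\law(Z_t)-\law(Z'_t)\|\,\frac{dt}t<\infty.$$
Then $(\psi_Z-\psi_{Z'})\hat G$ is the Fourier transform of a finite signed measure $\rho$ with $\|\rho\|\leq(2+E[\tau])(e^J-1)$, and
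\begin{equation}\label{ident}
\mu=\mu'+\rho H',\qquad G=G'+\rho\G'.
\end{equation}
In particular,
$$\|\mu-\mu'\|+|E[\tau]-E[\tau']|\leq(1+\ell')(2+E[\tau])(e^J-1).$$
\end{proposition}

\paragraph{Rates of convergence}
Let $\tau^\e,\mu_\e,G_\e$ correspond to $Z=X^\e$, and $\tau^*,\mu^*,G^*$ to $Z=X^*$. Put
$$m_\e=\frac{\mu_\e}{E[\tau^\e]},\qquad m=\frac{\mu^*}{E[\tau^*]},\qquad r(\e)=\|m_\e-m\|.$$
The number $m(f)$ is the constant in the law of large numbers of \cite{rt}. We shall see that $m_\e(f)-m(f)$ is the bias per unit of $S$.

\begin{theorem}\label{rate}${}$
\begin{enumerate}
\item For small $\e$,
$$r(\e)\leq c\int_0^\infty e^{-t}D(\e^\alpha t)\frac{dt}t\qquad\text{and}\qquad\bar D(\e^\alpha)\leq c\,\bar r(\e).$$
\item For every $\theta>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $m_\e(f)-m(f)=O(\e^\theta)$ for each bounded continuous $f$;
\item[(b)] $\|\mu_\e-\mu^*\|+|E[\tau^\e]-E[\tau^*]|=O(\e^\theta)$;
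\item[(c)] $D(t)=O(t^{\theta/\alpha})$ as $t\to0$.
\end{itemize}
They remain equivalent when $O$ is replaced by $o$ in all three.
\end{enumerate}
\end{theorem}

\paragraph{The effect of a drift}
Let $1<\alpha\leq2$. We denote by $M_v$ the measure $\mu/E[\tau]$ associated with $Z_t=X^*_t+vt$. For a finite signed measure $\rho$, we let $\T\rho=-\partial(\rho\G^*)$, where $\partial$ is the derivative in the sense of distributions.

\begin{proposition}\label{drift}
Let $1<\alpha\leq2$.
\begin{enumerate}
\item The operator $\T$ is bounded for $\|\cdot\|$. For small $|v|$ and bounded Borel $f$,
\begin{equation}\label{series}
M_v(f)=\frac{\sum_{k\geq0}v^k\langle\T^k\delta_0,H^*f\rangle}{\sum_{k\geq0}v^k\langle\T^k\delta_0,\G^*1\rangle}=\sum_{k\geq0}v^km^{(k)}(f).
\end{equation}
Here the $m^{(k)}$ are finite signed measures, the last series converges in total variation, $m^{(0)}=m$ and $m^{(1)}\neq0$.
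\item Under \emph{(TV$_b$)}, we have $\|m_\e-\tilde m_\e\|=o(\e^{\alpha/2})$, where
$$\tilde m_\e=\sum_{0\leq k\leq\alpha/(2\alpha-2)}b^k\e^{k(\alpha-1)}m^{(k)}.$$
\item Let $X^*$ be symmetric, $\alpha<2$, and let $f$ be bounded, Borel and even. Then $m^{(1)}(f)=0$. If in addition $m(f)\geq0$ and, on $[1,\infty)$, $f$ is nonincreasing and not a.e.\ zero, then $m^{(2)}(f)>0$.
\end{enumerate}
\end{proposition}

\begin{remark}
Under (TV$_b$) with $b\neq0$, it follows that $r(\e)\sim|b|\,\|m^{(1)}\|\,\e^{\alpha-1}$. This answers the question of \cite[Remark 5]{rt}, where a lower bound of this order is given in an example.
\end{remark}

\section{Central limit theorems}\label{secclt}

\noindent Given bounded Borel functions $f_1,\dots,f_d$, we define a $d$-dimensional Brownian motion $B$ on an extension of $(\Omega,\mathcal F,P)$. Its covariance matrix at time one is $C/E[\tau^*]$, where, as in \cite{rt},
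$$C_{j,k}=\operatorname{Cov}\big[f_j(X^*_{\tau^*})-m(f_j)\tau^*,\ f_k(X^*_{\tau^*})-m(f_k)\tau^*\big].$$
If $\alpha<2$, we take $B$ independent of $\mathcal F$. If $\alpha=2$, we take
\begin{equation}\label{Bbrown}
B_{t,j}=\frac{f_j(1)-f_j(-1)}2\,X^c_t+\frac{f_j(1)+f_j(-1)}2\sqrt{\frac{2A}3}\,W_t,
\end{equation}
where $X^c$ is the Brownian part of $X$ and $W$ is a standard Brownian motion independent of $\mathcal F$. This has the stated covariance, because $X^*_{\tau^*}$ is then a symmetric sign independent of $\tau^*$, with $E[\tau^*]=1/A$ and $\operatorname{Var}\tau^*=2/(3A^2)$.\\

\noindent For a centering measure $q$, which may depend on $\e$, let
$$R^\e[q]_{t,j}=\e^{-\alpha/2}\big(\e^\alpha V^\e(f_j)_t-q(f_j)S_t\big).$$
Stable convergence is relative to $\mathcal F$ and to the Skorohod topology. We begin with the exact centering, which requires no rate condition.

\begin{proposition}\label{exact}
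If the $f_j$ are bounded and continuous, then $R^\e[m_\e]$ converges stably in law to $B\circ S$. If $r(\e)\to0$, the same is true for bounded Borel functions.
\end{proposition}

\noindent In the next two statements, $t_1$ is a fixed time such that $P[S_{t_1}>0]>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ satisfy \emph{(S)} and let $S$ be any continuous time change. The following are equivalent.
\begin{itemize}
\item[(a)] For $d=1$ and each bounded continuous function, $R^\e[m]_{t_1}$ converges in law to $B_{S_{t_1}}$.
\item[(b)] $D(t)=o(\sqrt t)$ as $t\to0$.
\item[(c)] For all $d$ and all bounded Borel $f_1,\dots,f_d$, the process $R^\e[m]$ converges stably in law to $B\circ S$.
\end{itemize}
\end{theorem}

\noindent A drift can be handled by correcting the centering or, in the Brownian case, by restricting the test functions.

\begin{theorem}\label{withdrift}
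Let $X$ satisfy \emph{(S)} and let $S$ be any continuous time change.
\begin{enumerate}
\item If $1<\alpha\leq2$ and \emph{(TV$_b$)} holds, then $R^\e[\tilde m_\e]$ converges stably in law to $B\circ S$ for all bounded Borel $f_1,\dots,f_d$.
\item Let $\alpha=2$. If $\e N(\e)\to0$, then $R^\e[m]$ converges stably in law to $B\circ S$ for all bounded Borel $f_j$ with $f_j(1)=f_j(-1)$. Conversely, if $R^\e[m]_{t_1}$ converges in law to $B_{S_{t_1}}$ for the single function $f(x)=(|x|-1)^+\wedge1$, then $\e N(\e)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Jumps of finite variation satisfy $\e N(\e)\to0$. In view of Remark \ref{compare}, Theorem 2 of \cite{rt} is therefore contained in Theorem \ref{main} when $\alpha<2$ and in Theorem \ref{withdrift} when $\alpha=2$. Condition (TV) is necessary for the class of all test functions. A particular function may benefit from cancellations, as the next section shows.
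\end{remark}

\section{Convergence rates for estimators}\label{appl}

\noindent By Theorem \ref{rate} and Proposition \ref{exact}, for $0<\theta\leq\alpha/2$, the error $\e^\alpha V^\e(f)_{t_1}-m(f)S_{t_1}$ is $O_P(\e^\theta)$ for every bounded continuous $f$ if and only if $D(t)=O(t^{\theta/\alpha})$. We now examine the two estimators proposed in \cite{rt}.

\begin{example}[Estimation in the CGMY model with arbitrary drift]
Let $1<\alpha<2$ and $A=0$, and let $\nu$ have density $e^{-\lambda_\pm|x|}|x|^{-1-\alpha}$ for $\pm x>0$. The limit $X^*$ is symmetric, and (TV$_b$) holds with $b$ given by \eqref{defb}. The estimators are
$$\hat S_t=\e^\alpha E[\tau^*]V^\e(1)_t,\qquad\hat\alpha=\frac{2V^\e(f)_t}{V^\e(1)_t},\qquad f(x)=1\wedge x^{-2}.$$
By \eqref{poisson} below, $f(X^*_{\tau^*})$ has the beta law with parameters $\alpha/2$ and $1-\alpha/2$. Hence $f_0=2f-\alpha$ satisfies $m(f_0)=0$ and $\operatorname{Var}f_0(X^*_{\tau^*})=\alpha(2-\alpha)/2$. Moreover $\hat\alpha-\alpha=V^\e(f_0)_t/V^\e(1)_t$. Part 3 of Proposition \ref{drift} applies to both $1$ and $f_0$. Theorem \ref{withdrift} then gives three regimes on the set $\{S_t>0\}$.
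\begin{itemize}
\item If $b=0$ or $\alpha>4/3$, both estimators satisfy the centered central limit theorem. In particular, stably in law,
$$\sqrt{V^\e(1)_t}\,(\hat\alpha-\alpha)\to\mathcal N\big(0,\alpha(2-\alpha)/2\big).$$
\item If $b\neq0$ and $\alpha=4/3$, the rate is still $\e^{\alpha/2}$, but both limits are shifted by a positive bias.
\item If $b\neq0$ and $\alpha<4/3$, the bias dominates. In probability,
\begin{align*}
\e^{2-2\alpha}(\hat S_t-S_t)&\to b^2E[\tau^*]\,m^{(2)}(1)\,S_t>0,\\
\e^{2-2\alpha}(\hat\alpha-\alpha)&\to b^2E[\tau^*]\,m^{(2)}(f_0)>0.
\end{align*}
\end{itemize}
\end{example}

\section{Proofs}\label{proofs}

We use two classical facts about a L\'evy process $Z$ which is neither zero nor compound Poisson.
\begin{itemize}
\item[(F1)] For $x>0$, the first times at which $Z_t>x$, $Z_t\geq x$ and $Z_t\vee Z_{t-}\geq x$ coincide a.s.\ \cite[Lemma 49.6]{sato}. In particular $\zeta=\tau$ a.s.\ when $Z_0=0$.
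\item[(F2)] $Z$ enters $(0,\infty)$ immediately if and only if $\int_0^1P[Z_t>0]\,dt/t=\infty$ (Rogozin's criterion, see \cite[Section 47]{sato}).
\end{itemize}
Stopping the martingale $e^{iuZ_t}-\psi_Z(u)\int_0^te^{iuZ_s}ds$ at $\tau$ gives
\begin{equation}\label{wald}
\psi_Z\hat G=\hat\mu-1.
\end{equation}

\noindent We write $p_t=\law(X^\e_t)$ and $p^*_t=\law(X^*_t)$. By self-similarity, $\|p_t-p^*_t\|=D(\e^\alpha t)$. The law $p^*_1$ is the convolution of a probability measure with a Schwartz function, namely the density of the process without its jumps larger than one. Thus $p^*_1$ has a smooth density with integrable derivatives.

To a triplet $(A,\nu,\gamma)$ we associate the operator
$$L\varphi=\tfrac A2\partial^2\varphi-\gamma\,\partial\varphi+\int\big(\varphi(\cdot-x)-\varphi+h(x)\partial\varphi\big)\nu(dx).$$
It satisfies $\widehat{L\varphi}=\psi\hat\varphi$, and the integrand has norm at most $c(1\wedge x^2)(\|\varphi\|+\|\partial\varphi\|+\|\partial^2\varphi\|)$. By scaling,
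\begin{equation}\label{scal}
\sup p^*_t=ct^{-1/\alpha},\qquad\|\partial^kp^*_t\|=c_kt^{-k/\alpha},\qquad\|\partial L^*p^*_t\|=ct^{-1-1/\alpha}.
\end{equation}

\noindent If $P[|Z_{s}|\leq4]\leq1/2$, the exit time of $Z$ from $[-2,2]$ exceeds $ks$ with probability at most $2^{-k}$. A single $s$ works for $X^\e$ with $\e$ small and for $X^*_t+vt$ with $|v|\leq1$. For these processes, $\ell$ and each moment of $\tau$ are therefore uniformly bounded.

Finally,
\begin{equation}\label{weak}
(\tau^\e,X^\e_{\tau^\e})\to(\tau^*,X^*_{\tau^*})\quad\text{in law},
\end{equation}
as in \cite[Proposition 2]{rt}. Indeed, for all but countably many $a>0$, the time and position of exit from $(-a,a)$ are functionals of the path which are a.s.\ continuous at $X^*$; see \cite[VI.2.11, VI.2.12, VI.3.10]{js} and (F1). By self-similarity this holds for $a=1$. In particular $E[\tau^\e]\to E[\tau^*]>0$, and $r(\e)$ is bounded for small $\e$.

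\subsection{Proof of Proposition \ref{triplet}}

\paragraph{Part 1} By (S), $\psi^\e\to\psi^*$ locally uniformly. Convergence at $u=1$ gives $\Re\psi(u)\leq-c|u|^\alpha$ for large $|u|$. Hence $|e^{\psi^\e(u)}|\leq e^{-c|u|^\alpha}$ for $|u|\geq1$ and small $\e$. Fourier inversion and Scheff\'e's lemma yield $D(\e^\alpha)\to0$. The lower bound follows from $|e^{\psi^\e}-e^{\psi^*}|\leq D(\e^\alpha)$.

For the upper bound, let $T>0$ and consider the probability measure $\pi_T=T^{-1}\int_0^Tp_s*p^*_{T-s}\,ds$. Then
\begin{equation}\label{duhamel}
\hat p_T-\hat p^*_T=T(\psi^\e-\psi^*)\hat\pi_T.
\end{equation}
Also, $p_{2T}-p^*_{2T}=2p^*_T*(p_T-p^*_T)+(p_T-p^*_T)^{*2}$, so that
\begin{equation}\label{square}
D(2T\e^\alpha)\leq2\|p^*_T*(p_T-p^*_T)\|+D(T\e^\alpha)^2.
\end{equation}
Take $T=1$. By \eqref{duhamel}, the norm in \eqref{square} is at most $\|(L^\e-L^*)p^*_1\|\leq c\Delta(\e)$. Passing to suprema, we get $\bar D(2\e^\alpha)\leq c\bar\Delta(\e)+\frac12\bar D(2\e^\alpha)$ as soon as $\bar D(\e^\alpha)\leq1/2$. This is the required bound.

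\paragraph{Part 2} Sufficiency follows from Part 1. Under (TV), Part 1 gives $\sup_{|u|\leq1}|\psi^\e-\psi^*|=o(\e^{\alpha/2})$. Integrating the real part over $[0,1]$, we obtain
$$\int\Big(1-\frac{\sin x}x\Big)(\nu^\e-\nu^*)(dx)=o(\e^{\alpha/2}).$$
The integrand is comparable to $1\wedge x^2$. For some $x_0>0$, the measure has constant sign on $\{|x|\leq x_0/\e\}$ and total variation $O(\e^\alpha)$ elsewhere. Thus $\int(1\wedge x^2)|\nu^\e-\nu^*|(dx)=o(\e^{\alpha/2})$. Since $|\sin x-h(x)|\leq c(1\wedge x^2)$, the imaginary part at $u=1$ then gives $\gamma^\e-\gamma^*=o(\e^{\alpha/2})$.

For $\alpha=2$ we have $\nu^*=0$, $\gamma^*=0$ and $\int(1\wedge x^2)\nu^\e(dx)=2\int_0^\e sN(s)ds$. This integral is $o(\e)$ if and only if $\e N(\e)\to0$.

\paragraph{Part 3} The exponent of $X_t-bt$ is $\psi^*(u)+\int(e^{iux}-1)(\nu-\nu^*)(dx)$. For this process, therefore,
$$\e^{-\alpha/2}\Delta(\e)\leq2\int\e^{\alpha/2}\big(1\wedge|x|/\e\big)|\nu-\nu^*|(dx).$$
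The integrand tends to zero and is at most $1\wedge|x|^{\alpha/2}$ for $\e\leq1$, so the integral tends to zero. Thus $X_t-bt$ satisfies (S), and also (TV) by Part 1. Both $X^\e_t$ and $X^\e_t-b\e^{\alpha-1}t$ converge to $X^*_t$, which forces $b=0$ if $\alpha\leq1$.

\subsection{Proof of Proposition \ref{comp}}

\noindent\textit{Step 1.}\quad The signed measure
$$\Lambda=\int_0^\infty e^{-t}\big(\law(Z_t)-\law(Z'_t)\big)\frac{dt}t$$
has norm at most $J$. Hence $K=\sum_{k\geq1}\Lambda^{*k}/k!$ has norm at most $e^J-1$. By Frullani's formula,
$$\hat K=e^{\hat\Lambda}-1=\frac{1-\psi_{Z'}}{1-\psi_Z}-1=\frac{\psi_Z-\psi_{Z'}}{1-\psi_Z}.$$
By \eqref{wald}, the measure $\delta_0-\mu+G$ has Fourier transform $(1-\psi_Z)\hat G$. Therefore $\rho=K*(\delta_0-\mu+G)$ has the stated Fourier transform and satisfies the stated bound. Moreover, the finite signed measure $\sigma=\delta_0-\mu+\rho$ satisfies $\hat\sigma=-\psi_{Z'}\hat G$.\\

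\noindent\textit{Step 2.}\quad We prove that $\sigma H'=0$ and $\sigma\G'=G$. For $\lambda>0$, let $U_\lambda=\int_0^\infty e^{-\lambda t}\law(Z'_t)dt$. Comparing Fourier transforms, we see that $G=(\sigma+\lambda G)*U_\lambda$.

Let $\chi(x)=1_{\{|x|>1\}}$ and $a_t=\int_0^t\chi(Z'_s)ds$. Given bounded continuous functions $f$ and $g$, put
$$w_n(x)=E^x\int_0^\infty e^{-\lambda t-na_t}(g+n\chi f)(Z'_t)\,dt.$$
Then $|w_n|\leq\lambda^{-1}\sup|g|+\sup|f|$. The identity $1-e^{-na_t}=\int_0^tn\chi(Z'_s)e^{-n(a_t-a_s)}ds$ and the Markov property give
$$w_n(x)=\int\big(g+n\chi(f-w_n)\big)(x+y)\,U_\lambda(dy).$$
Since $\chi$ vanishes on $(-1,1)$, which carries $G$, we deduce that
\begin{equation}\label{sweep}
\langle\sigma+\lambda G,w_n\rangle=\langle G,g+n\chi(f-w_n)\rangle=G(g).
\end{equation}
The set $\{|x|>1\}$ is open and the paths are right-continuous. So $a_t=0$ for $t\leq\zeta'$ and $a_t>0$ for $t>\zeta'$. The measures $ne^{-na_t}da_t$ thus concentrate to the right of $\zeta'$, with total mass tending to one. Consequently, as $n\to\infty$,
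$$w_n(x)\to E^x\Big[\int_0^{\zeta'}e^{-\lambda t}g(Z'_t)dt+e^{-\lambda\zeta'}f(Z'_{\zeta'})\Big].$$
The limit is bounded by $\ell'\sup|g|+\sup|f|$. Letting $n\to\infty$ and then $\lambda\to0$ in \eqref{sweep}, we get $\langle\sigma,\G'g+H'f\rangle=G(g)$, which is our claim.\\

\noindent\textit{Step 3.}\quad By (F1), $\delta_0H'=\mu'$ and $\delta_0\G'=G'$. To obtain \eqref{ident}, it remains to check that $\mu H'=\mu$ and $\mu\G'=0$. For this it is enough that $P^x[\zeta'=0]=1$ for $\mu$-almost every $x$, which is clear when $|x|>1$.

Suppose that $\mu(\{1\})>0$. By (F1) and the strong Markov property at $\tau$, the process $Z$ enters $(0,\infty)$ immediately. As $J<\infty$, (F2) shows that $Z'$ does so too. Hence $P^1[\zeta'=0]=1$. The point $-1$ is treated in the same way. The last inequality of the proposition follows from \eqref{ident}, since $G(1)=E[\tau]$.

\subsection{Proof of Theorem \ref{rate}}

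\noindent\textit{Step 1.}\quad Put $J_\e=\int_0^\infty e^{-t}D(\e^\alpha t)dt/t$. When $J_\e\leq1$, Proposition \ref{comp} gives
$$r(\e)\leq c\big(\|\mu_\e-\mu^*\|+|E[\tau^\e]-E[\tau^*]|\big)\leq cJ_\e.$$
When $J_\e>1$, the bound $r(\e)\leq cJ_\e$ is trivial. This proves the first inequality of Part 1, and (b)$\Rightarrow$(a) is clear. Under (c) we have $D(t)\leq ct^{\theta/\alpha}$ for all $t>0$, because $D\leq2$. Thus (c)$\Rightarrow$(b), using dominated convergence for the version with $o$.\\

\noindent\textit{Step 2.}\quad For the converse, we first compare occupation measures. Let $\tilde G_\e=G_\e/E[\tau^\e]$, a probability measure on $(-1,1)$, and let $q_\e=m_\e-m_\e(1)\delta_0$. Define $\tilde G^*$ and $q^*$ similarly, and set
$$\Gamma=\tilde G_\e-\tilde G^*,\qquad\kappa_\e=q_\e-q^*.$$
Then $\|q_\e\|\leq c$ and $\|\kappa_\e\|\leq2r(\e)$. By \eqref{wald}, $\psi^\e\widehat{\tilde G_\e}=\hat q_\e$, and therefore
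$$\tilde G_\e-p_{t_0}*\tilde G_\e=-\int_0^{t_0}p_t*q_\e\,dt$$
for any $t_0>0$. Subtracting the same identity for $X^*$, we get
$$\Gamma-p^*_{t_0}*\Gamma=(p_{t_0}-p^*_{t_0})*\tilde G_\e-\int_0^{t_0}\big((p_t-p^*_t)*q_\e+p^*_t*\kappa_\e\big)dt.$$
Fix $t_0\geq1$ such that $\sup p^*_{t_0}\leq1/4$. The restriction of $p^*_{t_0}*\Gamma$ to $(-1,1)$ then has norm at most $\|\Gamma\|/2$. As $\Gamma$ is carried by $(-1,1)$, it follows that
\begin{equation}\label{occ}
\|\Gamma\|\leq c\big(\bar D(t_0\e^\alpha)+r(\e)\big).
\end{equation}

\noindent\textit{Step 3.}\quad Let $T\geq t_0$. We have $(\psi^\e-\psi^*)\widehat{\tilde G_\e}=\hat\kappa_\e-\psi^*\hat\Gamma$. Combined with \eqref{duhamel}, this gives
$$p^*_T*(p_T-p^*_T)*\tilde G_\e=T\,\pi_T*\big(p^*_T*\kappa_\e-(L^*p^*_T)*\Gamma\big).$$
If a signed measure $\sigma$ on $(-1,1)$ has total mass zero, then $\|\varphi*\sigma\|\leq\|\partial\varphi\|\,\|\sigma\|$. We apply this to $\Gamma$ and to $\tilde G_\e-\delta_0$. By \eqref{scal}, we obtain
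$$\|p^*_T*(p_T-p^*_T)\|\leq T\|p^*_T*\kappa_\e\|+cT^{-1/\alpha}\big(\|\Gamma\|+D(T\e^\alpha)\big).$$
Together with \eqref{square} and \eqref{occ}, this yields, for small $\e$,
\begin{equation}\label{key}
D(2T\e^\alpha)\leq2T\|p^*_T*\kappa_\e\|+c_0T^{-1/\alpha}\big(r(\e)+\bar D(T\e^\alpha)\big)+D(T\e^\alpha)^2,
\end{equation}
where $c_0$ depends neither on $T$ nor on $\e$.

Choose $T$ such that $c_0T^{-1/\alpha}\leq1/4$, and then $\e$ so small that $\bar D(T\e^\alpha)\leq1/4$. Taking suprema in \eqref{key}, we find
$$\bar D(2T\e^\alpha)\leq(4T+1)\bar r(\e)+\tfrac12\bar D(2T\e^\alpha).$$
This completes the proof of Part 1.\\

\noindent\textit{Step 4.}\quad Assume (a). The uniform boundedness principle on $C_b(\R)$, applied along any sequence $\e_n\to0$, gives $r(\e)=O(\e^\theta)$. Then (c) follows from Part 1.

Assume now (a) with $o$, and let $\e_n\to0$. The measures $\sigma_n=\e_n^{-\theta}\kappa_{\e_n}$ are bounded in norm, and $\sigma_n(f)\to0$ for all $f\in C_b(\R)$. For $\eta>0$, consider the partition of unity $\phi_k(x)=(1-|x/\eta-k|)^+$, $k\in\mathbb Z$. Since $\sum a_k\phi_k\in C_b(\R)$ for every bounded sequence $(a_k)$, the sequences $(\sigma_n(\phi_k))_k$ tend to zero weakly in $\ell^1$. By Schur's theorem they tend to zero in norm. Moreover,
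$$\Big\|p^*_T*\sigma_n-\sum_k\sigma_n(\phi_k)\,p^*_T(\cdot-k\eta)\Big\|\leq\eta\,\|\partial p^*_T\|\,\|\sigma_n\|.$$
As $\eta$ is arbitrary, $\|p^*_T*\kappa_\e\|=o(\e^\theta)$ for every fixed $T$.

Let $l=\limsup_{t\to0}t^{-\theta/\alpha}\bar D(t)$. We already know that $l$ is finite, and it is unchanged if $\bar D$ is replaced by $D$. Dividing \eqref{key} by $\e^\theta$ and letting $\e\to0$, we get
$$(2T)^{\theta/\alpha}l\leq c_0T^{-1/\alpha}(c+T^{\theta/\alpha}l),$$
with $c$ independent of $T$. Letting $T\to\infty$ shows that $l=0$.

\subsection{Proof of Proposition \ref{drift}}

\paragraph{Part 1} Let $U=\int_0^\infty e^{-t}p^*_tdt$. Since $\alpha>1$, \eqref{scal} gives $\|\partial U\|<\infty$. The argument leading to \eqref{wald}, applied at time $\zeta$ from an arbitrary starting point, shows that
$$\rho\G^*=U*(\rho-\rho H^*+\rho\G^*).$$
So $\rho\G^*$ has an absolutely continuous density, which vanishes outside $(-1,1)$, and $\|\T\rho\|\leq(2+\ell^*)\|\partial U\|\,\|\rho\|$.

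Apply Proposition \ref{comp} to $Z_t=X^*_t+vt$ and $Z'=X^*$. The distance between the marginals is at most $c|v|t^{1-1/\alpha}$, so that $J<\infty$. Here $\rho=-v\,\partial G$ and $G=(\delta_0+\rho)\G^*$, that is, $\rho=v\T(\delta_0+\rho)$. For small $|v|$ we get $\delta_0+\rho=\sum v^k\T^k\delta_0$, and \eqref{series} follows from \eqref{ident}.

If $m^{(1)}$ were zero, the process $X_t=X^*_t+t$ would satisfy $r(\e)=O(\e^{2\alpha-2})$. Theorem \ref{rate} would then give $D(\e^\alpha)=O(\e^{2\alpha-2})$. This contradicts Proposition \ref{triplet}, since $|\psi^\e(1)-\psi^*(1)|=\e^{\alpha-1}$.

\paragraph{Part 2} Take $Z=X^\e$ and $Z'_t=X^*_t+vt$ with $v=b\e^{\alpha-1}$. The distance between the marginals at time $t$ equals the distance in (TV$_b$) at time $\e^\alpha t$. Hence $J=o(\e^{\alpha/2})$ by dominated convergence, and Proposition \ref{comp} gives $\|m_\e-M_v\|=o(\e^{\alpha/2})$. The terms of \eqref{series} omitted in $\tilde m_\e$ also add up to $o(\e^{\alpha/2})$.

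\paragraph{Part 3} By symmetry $M_{-v}(f)=M_v(f)$, so $m^{(1)}(f)=0$. Let $w=H^*f-m(f)\G^*1$. Subtracting $m(f)$ in \eqref{series}, we see that
$$m^{(2)}(f)=\langle\T^2\delta_0,w\rangle/E[\tau^*].$$
We use the explicit formulas of \cite{bgr}; see also \cite[Theorems A and B]{ps}. For $|x|<1$, we have $\G^*1(x)=c(1-x^2)^{\alpha/2}$, and the kernel $\G^*$ has the bounded density
$$g(x,y)=c\int_0^{(1-x^2)(1-y^2)}s^{\alpha/2-1}\big(s+(x-y)^2\big)^{-1/2}ds,\qquad|y|<1.$$
The kernel $H^*$ has density $\pi^{-1}\sin(\pi\alpha/2)\big(\frac{1-x^2}{y^2-1}\big)^{\alpha/2}|y-x|^{-1}$ on $\{|y|>1\}$. For even $f$, the substitution $y^2=1+(1-x^2)s$ gives
\begin{equation}\label{poisson}
H^*f(x)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty f\Big(\sqrt{1+(1-x^2)s}\Big)\frac{ds}{s^{\alpha/2}(1+s)}.
\end{equation}
Under our assumptions, $w$ is thus bounded, smooth and even on $(-1,1)$, and nondecreasing on $[0,1)$. It is not constant. This is clear if $m(f)>0$. If $m(f)=0$, then $f$ is not a.e.\ constant on $[1,\infty)$, and so $H^*f(0)<f(1+)=H^*f(1-)$.

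The density of $\T\delta_0$ is the odd function $-\partial_xg(0,x)$. An integration by parts now yields
$$\langle\T^2\delta_0,w\rangle=2\int_0^1\!\!\int_0^1\big(-\partial_xg(0,x)\big)\big(g(x,y)-g(x,-y)\big)\,w'(y)\,dy\,dx.$$
By the formula for $g$, the first two factors are strictly positive on $(0,1)^2$. Hence $m^{(2)}(f)>0$.

\subsection{Proof of Proposition \ref{exact}}

Steps 1 and 3 follow the renewal argument of \cite{rt}. Step 2 removes the independence assumption.\\

\noindent\textit{Step 1.}\quad Let $0=\sigma_0<\sigma_1<\cdots$ be the sampling times of $X$ itself. The pairs
$$(\tau_i,\eta_i)=\big(\e^{-\alpha}(\sigma_i-\sigma_{i-1}),\ \e^{-1}(X_{\sigma_i}-X_{\sigma_{i-1}})\big)$$
are independent copies of $(\tau^\e,X^\e_{\tau^\e})$. Write $f=(f_1,\dots,f_d)$ and $\xi_i=f(\eta_i)-m_\e(f)\tau_i$. These vectors are centered and bounded in $L^4$.

By \eqref{weak}, the triple $(\tau_1,\eta_1,f(\eta_1))$ converges in law to its starred analogue when $f$ is continuous. If $r(\e)\to0$, then $\|\mu_\e-\mu^*\|\to0$. The convergence then extends to bounded Borel $f$, by approximating $f$ in $L^1(\mu^*)$ with bounded continuous functions. In both cases the covariance matrix of $\xi_1$ tends to $C$.

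Let $n=\e^{-\alpha}/E[\tau^*]$ and $W^\e_t=\e^{\alpha/2}\sum_{i\leq nt}\xi_i$. By Donsker's theorem for arrays under Lyapunov's condition, $W^\e$ converges in law to $B$. By Chebyshev's inequality and monotonicity, $\sigma_{[nt]}\to t$ in probability, uniformly on compact sets (ucp).\\

\noindent\textit{Step 2.}\quad We show that $W^\e\to B$ stably. The process $(W^\e_t,X_{\sigma_{[nt]}})$ is a random walk in $\R^{d+1}$, and $X_{\sigma_{[nt]}}\to X_t$ in probability for each $t$. Its value at time one is tight. Along any subsequence where this value converges in law, the finite dimensional laws of the walk converge to those of a L\'evy process $(B',X')$. Here $B'$ has the law of $B$ and $X'$ has the law of $X$.

Since $B'$ is continuous, the L\'evy measure of $(B',X')$ is carried by the last axis. Its law is therefore determined by the covariances $\Sigma_j$ between $B'_{1,j}$ and the Brownian part of $X'_1$. If $\alpha<2$, there is no such part, and $B'$ and $X'$ are independent.

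If $\alpha=2$, then $n=A\e^{-2}$. The convergence criterion for triangular arrays \cite[VII.2.35]{js} shows that $nE[h(\e\eta_1)^2]$ is bounded along the subsequence, and that
$$\Sigma_j=\lim A\,E\big[\e^{-1}h(\e\xi_{1,j})\,\e^{-1}h(\e\eta_1)\big].$$
The first factor is bounded in $L^4$ and the second in $L^2$, so their product is uniformly integrable. Hence
$$\Sigma_j=A\,E\big[(f_j(X^*_{\tau^*})-m(f_j)\tau^*)X^*_{\tau^*}\big]=A\,\frac{f_j(1)-f_j(-1)}2,$$
in agreement with \eqref{Bbrown}. In all cases $(B',X')$ has the law of $(B,X)$.

Since $W^\e$ is tight, it follows that $E[\Phi\,\Psi(W^\e)]\to E[\Phi\,\Psi(B)]$ whenever $\Psi$ is bounded and continuous on the Skorohod space and $\Phi$ is a bounded continuous function of finitely many values of $X$. By density, this extends to every bounded $\sigma(X)$-measurable $\Phi$. If $\Phi$ is bounded and $\mathcal F$-measurable, neither side changes when $\Phi$ is replaced by $E[\Phi\,|\,X]$. This proves the stable convergence.\\

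\noindent\textit{Step 3.}\quad Let $k_t=\#\{i\geq1:\sigma_i\leq t\}$. By inversion, $k_t/n\to t$ ucp. As $S$ is continuous, $S_{T^\e_i}=\sigma_i$ whenever $T^\e_i$ is finite, and $V^\e(f)_t=\sum_{i\leq k_{S_t}}f(\eta_i)$. Thus
$$R^\e[m_\e]_t=W^\e_{k_{S_t}/n}+\e^{-\alpha/2}m_\e(f)\big(\sigma_{k_{S_t}}-S_t\big).$$
The last term is bounded by $c\,\e^{\alpha/2}\max_{i\leq k_{S_t}+1}\tau_i$. It tends to zero ucp, because for all $a,\eta>0$,
$$P\Big[\max_{i\leq an}\tau_i>\eta\e^{-\alpha/2}\Big]\leq c\,an\,\eta^{-4}\e^{2\alpha}\to0.$$
By Step 2, the pair $(W^\e,k_S/n)$ converges stably to $(B,S)$. Composition is continuous at pairs of continuous paths, and the result follows.

\subsection{Proof of Theorem \ref{main}}

We have
$$R^\e[m]_t=R^\e[m_\e]_t+\beta_\e S_t,\qquad\beta_\e=\e^{-\alpha/2}(m_\e(f)-m(f)).$$
Under (b), Theorem \ref{rate} gives $r(\e)=o(\e^{\alpha/2})$, and (c) follows from Proposition \ref{exact}. Clearly (c) implies (a).

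Assume (a) and fix $f\in C_b(\R)$. Both $R^\e[m]_{t_1}$ and $R^\e[m_\e]_{t_1}$ are tight, and $P[S_{t_1}>0]>0$, so $\beta_\e$ is bounded. If $\beta$ is a limit point, Proposition \ref{exact} shows that $B_{S_{t_1}}+\beta S_{t_1}$ has the same law as $B_{S_{t_1}}$. The function $\beta\mapsto E[\arctan(B_{S_{t_1}}+\beta S_{t_1})]$ is strictly increasing, so $\beta=0$. Therefore $m_\e(f)-m(f)=o(\e^{\alpha/2})$ for each $f\in C_b(\R)$, and Theorem \ref{rate} gives (b).

\subsection{Proof of Theorem \ref{withdrift}}

\paragraph{Part 1} This is a direct consequence of Proposition \ref{exact} and Part 2 of Proposition \ref{drift}.

\paragraph{Part 2} Suppose that $\e N(\e)\to0$. We write $X^\e$ as the sum of $Z'_t=X^*_t+\gamma^\e t$ and of an independent L\'evy process $Q$ with triplet $(0,\nu^\e,0)$. Here
$$|\gamma^\e|\leq\e\Big(|\gamma|+\int_\e^1N(s)ds\Big)=O\big(\e\log(1/\e)\big).$$
Let $L_Q$ be the operator associated with $Q$. The formula $p^*_t*(\law(Q_t)-\delta_0)=\int_0^t\law(Q_s)*L_Qp^*_t\,ds$ gives
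$$\|\law(X^\e_t)-\law(Z'_t)\|\leq t\,\|L_Qp^*_t\|.$$
By \eqref{scal}, the norm of $p^*_t(\cdot-x)-p^*_t+h(x)\partial p^*_t$ is at most $c\min(x^2/t,|x|/\sqrt t)$ for $|x|\leq1$, and at most $2+ct^{-1/2}$ for $|x|>1$. In both cases it is bounded by $c(t\wedge1)^{-3/4}(1\wedge|x|^{3/2})$. For the pair $(X^\e,Z')$ we therefore have
$$J\leq c\int(1\wedge|x|^{3/2})\nu^\e(dx)=\tfrac32\,c\,\e^2\int_0^1\sqrt s\,N(\e s)\,ds=o(\e).$$
Proposition \ref{comp} now gives $\|m_\e-M_{\gamma^\e}\|=o(\e)$, and in particular $r(\e)\to0$.

If $f(1)=f(-1)$, then $M_v(f)=f(1)M_v(1)$ is an even function of $v$. By \eqref{series},
$$M_{\gamma^\e}(f)=m(f)+O(|\gamma^\e|^2)=m(f)+o(\e).$$
We conclude with Proposition \ref{exact}.\\

\noindent Conversely, let $f(x)=(|x|-1)^+\wedge1$, so that $m(f)=0$. The argument in the proof of Theorem \ref{main} shows that $m_\e(f)=o(\e)$. In the interval $[0,\tau^\e]$, a jump of $X^\e$ of absolute size greater than $3$ can occur only at time $\tau^\e$, and then $f(X^\e_{\tau^\e})=1$. By the compensation formula,
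$$m_\e(f)\geq\nu^\e(\{|x|>3\})=\e^2N(3\e).$$
Hence $\e N(\e)\to0$.

\end{document}
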